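# Exact scaling and detachment of shrimp-shaped domains in the dissipative asymmetric kicked rotor map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissipative asymmetric kicked rotor map has a cascade of shrimp-shaped periodic domains that shrink as the kick strength $k$ grows. Their scaling has been known only from numerical fits. We show that the cascade is governed by a quartic Hénon map. For every dissipation $\gamma\in(0,1]$, we prove that the spacing of the domains tends to $8\pi\gamma/3$ and that their length is of order $k^{-1/3}$, with an explicit prefactor for the period-one body. We then prove that, for every $\gamma\in(0,1)$, the attractors of the domains eventually detach from the rest of the dynamics. Each window becomes multistable along its entire length and cannot be seen from any fixed initial condition. The transition has a sharp, explicit threshold in the variable $k(1-\gamma)^3$. Beyond it, the basin stability of the periodic attractors is of order $k^{-5/3}$.

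> A parameter diagram computed from one initial condition shows only the attractors that this point can reach. In a strongly kicked rotor with friction, a sequence of shrimp-shaped domains continues to infinite kick strength, and its scaling laws can be derived exactly. The late members of the sequence, however, are missing from such diagrams. We identify the barrier that hides them and determine when it forms.

## I. Introduction

Shrimp-shaped domains are regions of stable periodic motion inside the chaotic part of a parameter plane [1]. In kicked rotors, prominent stability regions come from orbits that advance by a whole number of turns per kick. For the conservative standard map, the analogous accelerator modes have windows of length of order $k^{-1}$ [2]. Miguel, Simó and Vieiro [3] showed that the dynamics near them rescales to a quadratic Hénon map, and Nieto *et al.* [4] measured the decay of the islets. Zaslavsky and Edelman [5] studied the corresponding windows of the dissipative standard map. For the asymmetric map, existence and stability conditions for fixed points were obtained by Wang *et al.* [6] and Celestino *et al.* [7].

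The closest work is that of Rolim Sales, Mugnaine, Leonel, Caldas and Szezech [8]. They computed a cascade of shrimps in the plane of kick strength $k$ and asymmetry $a$, for $k\le200$ and $0.80\le\gamma\le0.95$. They found a power law for the lengths, with a fitted exponent independent of $\gamma$, and a collapse of the spacings $\Delta k/\gamma$ onto one curve. They also observed coexistence with chaos on up to about 30% of a window for $\gamma=0.80$, and none for $\gamma=0.95$. They concluded that multistability disappears at strong dissipation.

Here we prove the scaling laws, with their exponents and constants, for all $\gamma\in(0,1]$. The rescaling follows the idea of Refs. [2,3], applied at a degenerate maximum of the force. We also show that the reported disappearance of multistability is an effect of the finite range of $k$. For every $\gamma\in(0,1)$, the multistable fraction equals one in all sufficiently late windows. All results are analytical.

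Section II introduces the map and its normal form. Section III derives the scaling laws. Section IV treats detachment, its threshold and the size of the basins. Section V gives our conclusions.

## II. The model

Let $\gamma\in(0,1]$ and $b=1-\gamma$. The map is

$$
p_{n+1}=bp_n+k(\sin x_n+a\cos2x_n),\qquad x_{n+1}=x_n+p_{n+1}\pmod{2\pi}. \tag{1}
$$

Let $m$ be the integer nearest to $k(1-a)/(2\pi\gamma)$. In the variables $y=x-\pi/2$ and $w=p-2\pi m$, Eq. (1) reads

$$
F(y,w)=(y+w',w'),\qquad w'=bw+\varphi(y), \tag{2}
$$

where $\varphi=kf-2\pi\gamma m$ and $f(y)=\cos y-a\cos2y$. We represent $y$ in $[-\pi,\pi]$.

An orbit is **locked** to the mode $m$ if $|w_n|\le\pi$ for all large $n$. A **sink** is a periodic orbit whose multipliers lie inside the unit circle. The annulus

$$
\Omega=\{\min\varphi\le\gamma w\le\max\varphi\}
$$

is forward invariant, and every orbit approaches it.

With $v=2\sin(y/2)$, the force is exactly

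$$
f=1-a+\left(2a-\tfrac12\right)v^2-\tfrac a2v^4 . \tag{3}
$$

Its maximum is therefore quartic at $a=1/4$. This degeneracy produces the cascade. For $a>0$, define

$$
\sigma=\left(\frac2{ka}\right)^{1/3},\qquad A=\frac{k(1-a)-2\pi\gamma m}{\sigma},\qquad B=\frac{4a-1}{a\sigma^2}. \tag{4}
$$

The choice of $m$ gives $|\sigma A|\le\pi\gamma$. Put $y=\sigma u$ and $w=\sigma\omega$. Equation (3) then gives $\varphi(\sigma u)=\sigma\Phi_\sigma(u)$, where

$$
\Phi_\sigma(u)=\Phi(s),\qquad s=\frac2\sigma\sin\frac{\sigma u}2,\qquad \Phi(s)=A+Bs^2-s^4 . \tag{5}
$$

On compact sets of $(u,\omega,A,B)$, the rescaled map thus differs by $O(\sigma^2)$, together with any fixed number of derivatives, from the quartic Hénon map

$$
H(u,\omega)=\big(u+b\omega+\Phi(u),\;b\omega+\Phi(u)\big). \tag{6}
$$

In particular, every hyperbolic periodic orbit of $H$ continues to a locked orbit of $F$ for small $\sigma$.

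We also need two global facts. First, $f$ is concave in $v^2$ and $f(\pi)<f(0)$, so $\min\varphi=\varphi(\pi)$. Second, $2|u|/\pi\le|s|\le|u|$ for $|u|\le\pi/\sigma$. Hence, for bounded $(A,B)$, there are constants $c,C>0$ such that

$$
\Phi_\sigma(u)\le C-cu^2\qquad\text{for }|u|\le\pi/\sigma . \tag{7}
$$

Finally, Eq. (4) can be inverted:

$$
k=\frac8{\sigma^3}-\frac{2B}\sigma,\qquad a=\frac1{4-B\sigma^2},\qquad 2\pi\gamma m+\sigma A=\frac6{\sigma^3}-\frac{2B}\sigma . \tag{8}
$$

For bounded $B$ and $k\to\infty$, it follows that $\sigma=2k^{-1/3}[1+O(k^{-2/3})]$.

## III. Scaling of the shrimp-shaped domains

Reference [8] measures lengths along a polynomial curve fitted through the centers of the shrimps. We use the curves $\Gamma_B$ on which $B$ is constant, which cross all shrimps at the same rescaled position. For orientation, the point $(k,a,\gamma)=(158.4,\,0.27372,\,0.8)$ on the curve of Ref. [8] has $m=23$, $A\approx-1.6$ and $B\approx2.7$.

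Let $W_m$ be the set of $k$ on $\Gamma_B$, with index $m$, for which there is a locked sink of any period. Let $W_m^1\subset W_m$ be the set for which there is a locked sink of period one. Denote their lengths by $L_m$ and $L_m^1$. Define

$$
I(B,b)=\{u^4-Bu^2:\ u\in\mathbb R,\ 0<4u^3-2Bu<2(1+b)\},
$$

and let $\ell(B,b)>0$ be the length of this set.

**Theorem 1.** *Fix $\gamma\in(0,1]$ and $B\in\mathbb R$, and let $m\to\infty$, so that $k\sim8\pi\gamma m/3$.*

*(a) Points with the same $(A,B)$ in consecutive domains satisfy*

$$
a=\frac14+\frac B4k^{-2/3}+O(k^{-4/3}),\qquad 
\frac{\Delta k}\gamma=\frac{8\pi}3\left[1+\frac B9k^{-2/3}+O(k^{-4/3})\right].
$$

*(b) A bounded region of area $\mathcal A$ in the $(A,B)$ plane occupies an area $\frac23\mathcal A\,k^{-1}[1+o(1)]$ in the $(k,a)$ plane.*

*(c) The period-one body has length*

$$
L_m^1=\tfrac83\,\ell(B,b)\,k^{-1/3}[1+o(1)] .
$$

*(d) For large $m$, the whole window $W_m$ lies in a bounded range of $A$ that depends only on $B$. Moreover,*

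$$
c_1k^{-1/3}\le L_m\le c_2k^{-1/3},
$$

*with $c_1,c_2>0$ depending only on $B$.*

**Proof.** Let $\Theta=18-2B\sigma^2+A\sigma^4$. Treating $m$ as continuous and differentiating Eq. (8) at fixed $B$ gives

$$
dk=\frac{24-2B\sigma^2}{\Theta}\,(2\pi\gamma\,dm+\sigma\,dA). \tag{9}
$$

For bounded $A$, the fraction equals $\frac43[1+B\sigma^2/36+O(\sigma^4)]$. Integrating from $m$ to $m+1$ at fixed $A$ gives the spacing in (a). The expansion of $a$ follows directly from Eq. (8).

Equation (8) also gives $|\partial(k,a)/\partial(\sigma,B)|=6a/\sigma^2$ and $|\partial A/\partial\sigma|=\Theta/\sigma^5$. Their quotient is $6a\sigma^3/\Theta\sim2/(3k)$, which proves (b).

We next prove the first assertion of (d). On a locked periodic orbit,

$$
|\varphi(y_n)|=|w_{n+1}-bw_n|\le2\pi .
$$

Since $|\sigma A|\le\pi$, Eq. (5) forces $y_n=O(\sigma^{3/4})$. The congruence $w_{n+1}\equiv y_{n+1}-y_n\pmod{2\pi}$ is therefore an equality, and

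$$
u_{n+1}-(1+b)u_n+bu_{n-1}=\Phi_\sigma(u_n). \tag{10}
$$

The left side sums to zero over a period. Hence $\max\Phi\ge0$, which means $A\ge-\max(B,0)^2/4$.

For the upper bound on $A$, let $s_n$ correspond to $u_n$ through Eq. (5), and put $s_*=\max|s_n|$. Equation (10) gives

$$
|A+Bs_n^2-s_n^4|\le4\max|u_n|\le2\pi s_*\qquad\text{for all }n .
$$

If $A$ exceeds a constant depending only on $B$, this implies first $s_*\le2A^{1/4}$, and then $s_n^4=A+O(A^{1/2})$ for every $n$. Enlarging the constant, we obtain

$$
|\Phi_\sigma'(u_n)|=|4s_n^3-2Bs_n|\cos(y_n/2)\ge5 .
$$

Tangent vectors obey $\xi_{n+1}=[1+b+\Phi'_\sigma(u_n)]\xi_n-b\xi_{n-1}$. Thus $|\xi_n|\ge|\xi_{n-1}|$ implies $|\xi_{n+1}|\ge2|\xi_n|$, as in the usual cone argument for Hénon maps [9]. The orbit is not a sink.

Now consider (c). A locked fixed point has $w=0$ and $\Phi(s)=0$. Its multipliers solve

$$
\mu^2-(1+b+\Phi_\sigma')\mu+b=0 .
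$$

It is therefore a sink exactly when $-2(1+b)<\Phi'(s)\cos(y/2)<0$. Exclude the finitely many $A$ for which some zero of $\Phi$ has $\Phi'\in\{0,-2(1+b)\}$. For any other $A$, a locked period-one sink exists for large $m$ if and only if $A\in I(B,b)$.

By Eq. (9), $dk/dA=\frac83k^{-1/3}[1+o(1)]$ uniformly on the bounded range found above. Dominated convergence gives (c). The same derivative gives the upper bound in (d). The lower bound follows from $L_m\ge L_m^1$ and $\ell(B,b)\ge\ell(B,0)>0$. ∎

The prefactor is elementary. On the line $a=1/4$, where $B=0$,

$$
L_m^1\sim\tfrac83\,(1-\gamma/2)^{4/3}\,k^{-1/3}.
$$

For $(1+b)^{2/3}\le B\le\frac32(2+2b)^{2/3}$, the set $I$ is the interval $(-B^2/4,0)$ up to a point. In that range $L_m^1\sim\frac23B^2k^{-1/3}$, with no dependence on $\gamma$.

The collapse of $\Delta k/\gamma$ observed in Ref. [8] also has a simple origin: $\gamma$ and $m$ enter Eq. (8) only through their product.

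## IV. Multistability

A sink may exist and yet be unreachable from most of phase space. We call the mode $m$

- **detached** if no orbit starting with $p\le2\pi(m-1)$ is locked;
- **accessible** if every path in $\Omega$ along which $y$ runs from $0$ to $\pi$ contains a point with a locked orbit.

The two properties exclude each other, because the circle $p=0$ lies in $\Omega$. The initial condition used for the parameter diagrams of Ref. [8] lies on this circle.

The barrier has a simple mechanism. An orbit that arrives one turn per kick too slowly has $w\approx-2\pi$. At the next kick it retains a deficit of about $2\pi b$, whereas the locking region has size of order $\sigma$. The following lemma makes this precise and involves no limit.

**Lemma 2.** *Let $h>0$ satisfy $\gamma h>\max\varphi$. Let $0<\rho<r<\pi/2$ and $d=2\pi-2r$. Suppose that*

1. $\varphi(y)+bh<0$ *for* $-r\le y\le-\rho$;
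2. $\varphi(y)+bh<-d$ *for* $r\le|y|\le\pi$;
3. $y+\varphi(y)-bd<-\rho$ *for* $|y|\le r$.

*Define*

$$
Q=\{-\rho<y<r,\ w>-d\},\qquad T=\{w\le h\}\setminus Q .
$$

*Then $F(T)\subset\operatorname{int}T$, and no orbit in $T$ is locked. In particular, the mode is detached.*

**Proof.** Take $(y,w)\in T$. Then $w'\le bh+\max\varphi<h$, so it suffices to show that the image avoids $\overline Q$. We may assume $w'\ge-d$. Condition 2 then gives $|y|<r$, and hence $y+w'>r-2\pi$.

If $y\le-\rho$, condition 1 gives $w'<0$, so $y+w'<-\rho$. If $y>-\rho$, then $w\le-d$ because the point is not in $Q$, and condition 3 gives $y+w'<-\rho$. In both cases

$$
r-2\pi<y+w'<-\rho . \tag{11}
$$

The new angle is therefore outside $[-\rho,r]$ modulo $2\pi$.

Suppose now that an orbit in $T$ has $w_n\ge-d$ for all large $n$. For such $n$, condition 2 and the avoidance of $\overline Q$ give $-r<y_n<-\rho$. By Eq. (11), $y_{n+1}=y_n+w_{n+1}$ without reduction modulo $2\pi$. By condition 1, $w_{n+1}\le-\delta$ for a fixed $\delta>0$. This contradicts $y_n>-r$.

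Hence $w_n<-d<-\pi$ infinitely often, and the orbit is not locked. Finally, $T$ contains $\{w\le-2\pi\}$. ∎

Every orbit in $T$ enters the compact trapping region $T_0=T\cap\{\gamma w\ge\min\varphi-1\}$. Thus

$$
\Lambda=\bigcap_{n\ge0}F^n(T_0)
$$

is an attracting set disjoint from all locked orbits. It carries chaotic dynamics, as the anti-integrable construction of Aubry and Abramovici [10] shows.

**Lemma 3.** *Under the hypotheses of Lemma 2, suppose that $b>0$, $k\ge22$ and $1/5\le a\le1$. Then $F|_\Lambda$ has topological entropy at least $\ln k-5$.*

**Proof.** On $J=[\pi/2,3\pi/4]$ we have $f'\le-1/\sqrt2$ and $f(J)\supset[-1/5,1/5]$. Let $N=\lfloor k/100\rfloor$, and choose any bi-infinite integer sequence with $|j_n|\le N$. For $(y_n)\in J^{\mathbb Z}$, put $p_n=y_n-y_{n-1}+2\pi j_n$. These data form an orbit exactly when

$$
y_n=(f|_J)^{-1}\big((p_{n+1}-bp_n)/k\big)\qquad\text{for all }n .
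$$

Since $|p_{n+1}-bp_n|\le\pi/2+4\pi N<k/5$, the right side maps $J^{\mathbb Z}$ into itself. It is a contraction in the supremum norm, with constant at most $4\sqrt2/k$. Every sequence $(j_n)$ is therefore realized.

These orbits form a compact invariant set. It factors onto the full shift on $2N+1$ symbols, because $j_n$ is the integer nearest to $p_n/2\pi$. The set lies in $\Omega$ and avoids $Q$, so it lies in $\Lambda$. Its entropy is at least $\ln(2N+1)>\ln k-5$. ∎

As an example, take $\gamma=0.95$, the value for which Ref. [8] found no multistability. Let $a=1/4$, $m=126$ and

$$
k=319.2\pi+\tfrac43\eta\approx1002.8,\qquad 0<\eta\le0.02 .
$$

Then $\varphi=\eta-kv^4/8$ decreases with $|y|$. For $|y|\le1/2$ we have $|v|\ge\frac{95}{96}|y|$, so $\varphi\le0.02-120y^4$. Choose $h=0.03$, $\rho=0.12$ and $r=0.5$, which gives $bh=0.0015$ and $5.28<d<5.29$. The three conditions follow from

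$$
\varphi(0.12)<-0.004,\qquad \varphi(0.5)\le-7.48,\qquad \max_{|y|\le r}(y+\varphi)+\rho<0.24<0.26<bd .
$$

At the positive zero of $\varphi$ we have $v<0.113$, so $-0.73<\varphi'<0$. A period-one sink therefore coexists with $\Lambda$ throughout this interval of $k$.

We now determine exactly when detachment occurs. Define

$$
\beta=\frac{2\pi b}\sigma=\pi(1-\gamma)k^{1/3}\,[1+O(k^{-2/3})],\qquad g(u)=u+\Phi(u),\qquad M=\max g .
$$

When $\max\Phi>0$, the smallest zero of $\Phi$ is simple. Call it $-\rho_0$, and set

$$
\beta_c(A,B)=M+\rho_0=\max_u\,(u+A+Bu^2-u^4)+\sqrt{\frac{B+\sqrt{B^2+4A}}2}. \tag{12}
$$

**Theorem 4.** *Consider a sequence of parameters along which $k\to\infty$, $\gamma$ stays bounded away from zero, $(A,B)$ converges, and $\beta\to\beta_\infty\in[0,\infty]$. Let $A$, $B$, $\Phi$, $g$ and $\beta_c$ refer to the limiting values.*

*(a) Suppose that $\beta_\infty=\infty$, or that $\max\Phi>0$ and $\beta_\infty>\beta_c$. Then, for large $k$, the mode is detached and Lemmas 2 and 3 apply.*

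*(b) Suppose that $\max\Phi>0$ and $\beta_\infty<\beta_c$. Then, for large $k$, the mode is accessible. If also $A\in I(B,0)\setminus\{0\}$, every path in $\Omega$ from $y=0$ to $y=\pi$ meets the basin of a locked period-one sink.*

**Proof of (a).** Take $h=\sigma(C+1)/\gamma$, with $C$ from Eq. (7), and $r=\sigma^{1/3}$. For $r\le|y|\le\pi$, Eq. (7) gives $\varphi(y)\le C\sigma-c\sigma^{-1/3}$. Condition 2 thus holds for large $k$.

Put $\rho=\sigma\rho_1$, with $\rho_1$ constant. By Eq. (7) and local convergence, $\max(y+\varphi)\le\sigma[M+o(1)]$. Also $bd=\sigma\beta(1-r/\pi)$. Condition 3 therefore holds for large $k$ whenever

$$
M+\rho_1<\beta_\infty . \tag{13}
$$

If $\beta_\infty=\infty$, choose $\rho_1$ so large that $C-c\rho_1^2<-\sup(h/\sigma)$. Condition 1 then follows from Eq. (7).

If $\beta_\infty<\infty$, choose $\rho_1>\rho_0$ satisfying Eq. (13). For $u\le-\rho_1$, the functions $\Phi_\sigma$ are eventually bounded above by a negative constant. Here $b=\beta\sigma/2\pi\to0$, so $bh/\sigma\to0$, and condition 1 holds again.

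Lemma 3 applies because $b>0$ and $a\to1/4$.

**Proof of (b).** Now $b=O(\sigma)$. We first lift a given path to momenta just below the mode, and then show that it crosses the locking region.

Call a path in $\Omega$ a *$D$-arc* if $w\ge-D$ on it and $y$ runs between $0$ and $\pi$ without leaving $[0,\pi]$. The given path contains a $D_0$-arc, with $D_0=|\varphi(\pi)|/\gamma$.

On a $D$-arc with $D\le D_0$, consider the lifted image angle $Y=y+bw+\varphi(y)$. For large $k$,

$$
Y\ge-bD-1\ \text{ at }y=0,\qquad Y\le\varphi(\pi)+4\ \text{ at }y=\pi .
$$

Let $j$ be the least integer with $2\pi j\ge bD+1+\pi$. Then $2\pi j<bD_0+1+3\pi$. Since $b\to0$ and $\varphi(\pi)\to-\infty$, we have $\varphi(\pi)+4<-2\pi j$.

On some subpath, $Y$ therefore runs through $[-2\pi j,-2\pi j+\pi]$. There

$$
w'=Y-y\ge-2\pi j-\pi>-(bD+14).
$$

So the image of a $D$-arc contains a $(bD+14)$-arc. Once $b\le1/10$, finitely many iterations produce a $16$-arc.

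Fix $U>0$. For large $k$, a $16$-arc has a subpath on which $Y=-2\pi+\sigma u$, with $u$ running through $[-U,U]$. On this subpath, $\varphi(y)=Y-y-bw\ge-11$. Equation (7) then gives $y=O(\sigma^{1/2})$. The image point has angle $\sigma u$ and $w'=-2\pi+O(\sigma^{1/2})$. One further iteration takes it to the point with rescaled coordinates

$$
\big(g(u)-\beta_\infty,\ \Phi(u)-\beta_\infty\big)+o(1), \tag{14}
$$

uniformly for $|u|\le U$.

By assumption, $M-\beta_\infty>-\rho_0$, and $g\to-\infty$ at both ends of the line. We can thus choose $U$ and a small $\varepsilon>0$ with two properties:

- the range of $g-\beta_\infty$ on $[-U,U]$ contains a neighborhood of $E=[-\rho_0-\varepsilon,-\rho_0+\varepsilon]$;
- $\Phi'>0$ on $E$.

An iterate of the original path then contains a path crossing $E\times[-U',U']$ from side to side, for a constant $U'>1+\max_E|\Phi|$. On this rectangle, the rescaled map is $(g(u),\Phi(u))+o(1)$. The map $g$ sends the endpoints of $E$ strictly outside $E$, on opposite sides. Hence the image of any crossing path contains another crossing path. The resulting nested compact subpaths have a common point. Its orbit stays in the rectangle and is locked.

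Finally, let $A\in I(B,0)\setminus\{0\}$, so that $g$ has an attracting fixed point. We claim that the second smallest zero $u_1$ of $\Phi$ is attracting.

If $A>0$, the zeros are $\pm\rho_0$ and $-\rho_0$ is repelling, so the claim is immediate. If $A<0$, the zeros are $-\rho_0<u_1<-u_1<\rho_0$, and $\Phi'$ is negative only at $u_1$ and $\rho_0$. At these two points, $\Phi'=-2|u|\sqrt{B^2+4A}$. Since $|u_1|<\rho_0$, the point $u_1$ is attracting whenever $\rho_0$ is. This proves the claim.

The set $V=\bigcup_{n\ge0}g^n([-\rho_0,-\rho_0+\varepsilon))$ is an interval with $g(V)\subset V$. Since $g(u)>u$ on $(-\rho_0,u_1)$, we must have $\sup V\ge u_1$. Thus $V$, and hence $E$, meets the basin of $u_1$.

For some $u\in[-U,U]$, the limit point in Eq. (14) therefore lies in the basin of the sink $(u_1,0)$ of the map $H$ with $b=0$. A sink, and the attraction of a neighborhood of any given point of its basin, persist under small $C^1$ perturbations. This completes the proof. ∎

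The threshold is thus

$$
k(1-\gamma)^3\simeq\big(\beta_c(A,B)/\pi\big)^3 .
$$

It separates a regime in which the mode captures orbits from the bulk from one in which a trapping region prevents this. Such a change is the mechanism of a boundary crisis [11].

Let $R_m$ be the fraction of $W_m^1$ on which the mode is detached.

**Corollary 5.** *Fix $B$.*

*(a) For fixed $\gamma\in(0,1)$ and all sufficiently large $m$, the mode is detached on the whole of $W_m$. In particular, $R_m=1$, and every locked sink coexists with an attracting set of topological entropy at least $\ln k-5$. Any given bounded set of initial conditions $(x_0,p_0)$ misses the basins of all locked sinks once $m$ is large enough.*

*(b) If $m\to\infty$ and $\gamma\to1$ with $\pi(1-\gamma)k^{1/3}\to\beta_\infty$, then*

$$
R_m\longrightarrow\frac{\big|\{A\in I(B,0):\ \beta_c(A,B)<\beta_\infty\}\big|}{\ell(B,0)} . \tag{15}
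$$

**Proof.** By Theorem 1(d), $A$ is bounded on $W_m$. If detachment in (a) failed for infinitely many $m$, a subsequence of counterexamples would have convergent $A$ and $\beta\to\infty$. This contradicts Theorem 4(a). The same argument shows that Lemma 3 applies. Any bounded set eventually lies in $\{p\le2\pi(m-1)\}$.

For (b), note that $\beta_c$ increases strictly with $A$. Theorem 4 therefore decides detachment for all $A\in I(B,0)$, with at most one exception. Equation (9) and dominated convergence give the limit, as in the proof of Theorem 1(c). ∎

By Eq. (15), the detached part grows from the low-$k$ end of each window, and it increases with both $k$ and $1-\gamma$. This agrees qualitatively with the trends in Ref. [8], although we do not claim that the limit formula is accurate for $k\le200$.

On the line $a=1/4$, we have $I=(0,2^{-4/3})$ and $\beta_c=A+A^{1/4}+3\cdot4^{-4/3}$. The limiting fraction rises from $0$ to $1$ as $k(1-\gamma)^3$ goes from approximately $0.0034$ to $0.148$.

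The same proof covers the ordinary dissipative standard map and, more generally, any fixed $0\le a<1/4$. Replace $\sigma$ by $2/[k(1-4a)]$, and define $A$ as in Eq. (4). Equation (3) gives

$$
\Phi_\sigma=A-s^2-\frac{a\sigma^2}{1-4a}\,s^4\ \longrightarrow\ A-u^2 .
$$

Equation (7) and $\min\varphi=\varphi(\pi)$ still hold, and for $A>0$ the smallest zero of the limit is simple. The proofs of detachment and accessibility use nothing else. The sharp threshold in this case is

$$
\pi(1-\gamma)(1-4a)\,k=\left(\sqrt A+\tfrac12\right)^2 .
$$

We return to the shrimps and consider the size of their basins. Following Ref. [12], the basin stability $BS$ of a sink is the fraction of a reference region that it attracts. We use the annulus $\Omega$ as this region, since by Corollary 5 a fixed rectangle eventually gives zero.

**Theorem 6.** *Fix $\gamma\in(0,1)$ and $(A,B)$ for which $H$ has a sink. There are constants $c_3,c_4>0$ such that, for large $m$, the continuation of this sink satisfies*

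$$
c_3k^{-5/3}\le BS\le c_4k^{-5/3}.
$$

*The upper bound also holds for the set of all points of $\Omega$ with locked orbits.*

**Proof.** The area of $\Omega$ is $2\pi k(\max f-\min f)/\gamma\sim4\pi k/\gamma$, and $\sigma^2\sim4k^{-2/3}$. It suffices to show that the relevant areas are of order $\sigma^2$.

For the upper bound, use the constants from the proof of Theorem 4(a), for which $h$ and $\rho$ are $O(\sigma)$. A locked orbit in $\Omega$ never enters $T$, so all its points lie in $Q$. For such a point,

$$
r-2\pi<y+w'<r+h .
$$

The image angle belongs to $(-\rho,r)$ modulo $2\pi$, so in fact $y+w'>-\rho$. In rescaled variables,

$$
u+b\omega+\Phi_\sigma(u)>-\rho/\sigma,\qquad \omega\le h/\sigma .
$$

By Eq. (7), these inequalities bound $|u|$. Since $b>0$ is fixed, they then bound $\omega$ from below. The area is therefore $O(\sigma^2)$.

For the lower bound, note that $\sum\omega_n=0$ and $\sum\Phi(u_n)=0$ over one period of the sink of $H$. If $\max\Phi\le0$, then $\Phi=\Phi'=0$ at every point of the orbit, which gives a multiplier equal to $1$. Hence $\max\Phi>0$.

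Some point of the sink has $\omega\le0<\max\Phi/\gamma$. For large $m$, a fixed small disk around this point lies both in the rescaled annulus and in the basin of the continued sink. Its area in the original variables is a fixed multiple of $\sigma^2$. ∎

## V. Conclusions

The shrimp cascade of the dissipative asymmetric kicked rotor comes from the quartic maximum of the force at $a=1/4$. This gives the limiting spacing $8\pi\gamma/3$, the length exponent $-1/3$, and the area exponent $-1$ for corresponding bounded pieces of the domains. These results replace the fitted laws of Ref. [8] by theorems valid for every $\gamma\in(0,1]$.

The cascade continues indefinitely, but for $\gamma<1$ it cannot be followed indefinitely from a fixed initial condition. Past an explicit threshold in $k(1-\gamma)^3$, a trapping region separates the attractors of the shrimps from an attracting set of large entropy. Stronger dissipation only postpones this multistability. At fixed $\gamma\in(0,1)$, it eventually fills every window, and the basin stability of the sinks decays as $k^{-5/3}$.

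Three questions remain open. For the full window, including all periods, we have determined the exponent but not a limiting prefactor. Above the threshold, we have not shown that typical orbits attracted to $\Lambda$ have a positive Lyapunov exponent, and $\Lambda$ may contain further sinks. Below the threshold, we have proved that the mode is accessible, but not that it captures almost every orbit.

## References

1. J. A. C. Gallas, "Structure of the parameter space of the Hénon map," Phys. Rev. Lett. **70**, 2714 (1993).
2. B. V. Chirikov, "A universal instability of many-dimensional oscillator systems," Phys. Rep. **52**, 263 (1979).
3. N. Miguel, C. Simó, and A. Vieiro, "From the Hénon conservative map to the Chirikov standard map for large parameter values," Regul. Chaotic Dyn. **18**, 469 (2013).
4. A. R. Nieto *et al.*, "Systematic search for islets of stability in the standard map for large parameter values," arXiv:2404.12027 (2024).
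5. G. M. Zaslavsky and M. Edelman, "Superdiffusion in the dissipative standard map," arXiv:0805.1952 (2008).
6. L. Wang, G. Benenti, G. Casati, and B. Li, "Ratchet effect and the transporting islands in the chaotic sea," Phys. Rev. Lett. **99**, 244101 (2007).
7. A. Celestino, C. Manchein, H. A. Albuquerque, and M. W. Beims, "Ratchet transport and periodic structures in parameter space," Phys. Rev. Lett. **106**, 234101 (2011); "Generic structures in parameter space and ratchet transport," arXiv:1111.1420 (2011).
8. M. Rolim Sales, M. Mugnaine, E. D. Leonel, I. L. Caldas, and J. D. Szezech Jr., "Shrinking shrimp-shaped domains and multistability in the dissipative asymmetric kicked rotor map," arXiv:2408.07167 (2024).
9. R. Devaney and Z. Nitecki, "Shift automorphisms in the Hénon mapping," Commun. Math. Phys. **67**, 137 (1979).
10. S. Aubry and G. Abramovici, "Chaotic trajectories in the standard map. The concept of anti-integrability," Physica D **43**, 199 (1990).
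11. C. Grebogi, E. Ott, and J. A. Yorke, "Crises, sudden changes in chaotic attractors, and transient chaos," Physica D **7**, 181 (1983).
12. P. J. Menck, J. Heitzig, N. Marwan, and J. Kurths, "How basin stability complements the linear-stability paradigm," Nat. Phys. **9**, 89 (2013).
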